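# Perfect single-photon reflection at arbitrary coupling in a one-dimensional cavity array

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-photon scattering by a two-level atom in a super cavity (SC) formed in a coupled cavity array, keeping the counter-rotating interaction and making no truncation of the photon number. The rotating-wave transmission formula remains exact at every coupling once the detuning is replaced by a single function, whose analytic structure we determine. The scattering is purely elastic below a threshold set by the excitation gap. Our main result is that the transmission valley can be made an exact zero however strong the coupling is. For every photon frequency in an explicit window, apart from a discrete set, some atomic frequency gives perfect reflection. For a narrow band, the window is the whole band well into the deep strong coupling regime. At the couplings proposed for circuit realizations of the SC, the zero is unique and no frequency is excluded. There we also derive the line shape for an atom at the node of a mode.

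## I. INTRODUCTION

A single atom in a one-dimensional photonic channel can reflect a resonant photon completely. The usual derivation relies on the rotating-wave approximation (RWA), which reduces the scattering to a one-particle problem. In the ultrastrong coupling regime this reduction fails. The ground state contains photons, and an incident photon can leave the atom in an excited bound state or split into several photons.

The coupled cavity array is a standard setting for this problem. Zhou *et al.* [1] found perfect reflection in the uniform array within the RWA. Zhu, Wang and Zhou [2] weakened two bonds of the array to form a multi-mode SC and obtained its exact RWA transmission amplitude. They showed that an atom at the node of the resonant mode produces a valley in the transmission peak, through its coupling to the other modes.

Beyond the RWA, the array has been treated with a generalized RWA [3], matrix product states [4] and a few-photon ansatz in a transformed frame [5]. Reference [4] found a blueshifted transmission minimum, a Fano resonance and a Raman channel. He *et al.* [6] solved the SC numerically with a cutoff on the excitation number and found that the valley is displaced. For a waveguide, Shi *et al.* [7] used a polaron Hamiltonian truncated to one excitation, which is elastic by construction.

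An exact relation between the elastic amplitudes and the atomic susceptibility is also known [8,9], and a rigorous scattering formula exists at small coupling [10]. These relations do not decide whether the transmission vanishes anywhere. To our knowledge, perfect reflection has not been established for the untruncated model.

In this paper we prove it for every coupling strength. The key observation is that the two possible obstacles exclude each other. An inelastic channel can open only when the excitation gap is small. But when the atomic frequency is lowered from infinity, the transmission zero reaches the photon frequency before the gap becomes that small.

Section II introduces the model and states the results. Section III treats the empty SC, and Sec. IV derives the amplitude with the atom present. In Sec. V we prove perfect reflection and find the shape of the valley. Section VI discusses circuit parameters and limitations. Three spectral lemmas are proved in the Appendices.

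## II. MODEL AND THEORETICAL RESULTS

The cavities $j\in\mathbb Z$ have frequency $\omega_c$. The hopping is $\xi>0$, except on the bonds $(0,1)$ and $(N,N+1)$, where it is $\eta=\gamma\xi$ with $0<\gamma\le1$. Let $h$ be the corresponding one-photon matrix. The atom is in cavity $n$ of the SC, $1\le n\le N$, and we put $n'=N+1-n$. With $\hbar=1$,

$$H=\sum_{ij}h_{ij}a_i^\dagger a_j+\omega_aP_e+g\,\sigma(a_n+a_n^\dagger),\tag{1}$$

where $\sigma=\sigma_++\sigma_-$, $P_e=\sigma_+\sigma_-$ and $g,\omega_a>0$. The spectrum of $h$ is the band $E=\omega_c+2\xi\cos k$, with edges $\omega_\pm=\omega_c\pm2\xi$. We assume $\omega_->0$ and take $0<k<\pi$.

Let $\mathcal N$ be the photon number and $|0\rangle$ the state with no excitations. The parity $(-1)^{\mathcal N+P_e}$ is conserved. The ground state $\Omega$ is isolated, nondegenerate, real and even (Appendix A). With $E_0$ its energy, define

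$$L=H-E_0,\qquad \Delta=\min\{\omega_-,\ \inf\operatorname{spec}L|_{\rm odd}\}>0 .$$

The empty SC enters through

$$G(z)=[(z-h)^{-1}]_{nn},\qquad B(z)=[(z+h)^{-1}]_{nn},\tag{2}$$

$$p_l=\sin lk-\gamma^2e^{-ik}\sin(l-1)k,\qquad d=p_{N+1}-\gamma^2e^{-ik}p_N .\tag{3}$$

A photon is incident from the left on the state $\Omega$. We denote its elastic reflection and transmission amplitudes by $r$ and $t$.

**Theorem 1.** For all $g$ and $\omega_a$, and almost every $E$ in the band,

$$t=\frac{2i\gamma^2\sin^2k\;e^{i(N-1)k}}{d-\dfrac{g^2p_np_{n'}}{\xi F(E)\sin k}} .\tag{4}$$

Here

$$F(E)=g^2B(E)-Y(E^2+i0),\qquad Y(s)=y_0-y_1s-\int\frac{d\rho_1(s')}{s'-s},\tag{5}$$

with real $y_0$, $y_1>0$, and a finite positive measure $\rho_1$ on $(0,\infty)$. For $E<\omega_-+2\Delta$, the function $F$ is real and meromorphic, and $|r|^2+|t|^2=1$. In this range the zeros of $t$ are the zeros of $F$, and all are simple.

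Replacing $F$ by $E-\omega_a$ gives the transmission rate of Ref. [2].

For the main result, let $\Delta_*$ be the unique root in $(0,\omega_-)$ of

$$(\omega_-^2-\Delta_*^2)^2=8g^2\omega_-\Delta_* .\tag{6}$$

**Theorem 2.** Fix any $g>0$ and any $N,n,\gamma$. Consider the window of frequencies

$$\omega_-<E<\min\{\omega_+,\ \omega_-+2\Delta_*\}.$$

For every $E$ in the window, with at most finitely many exceptions in each closed subinterval, there is an atomic frequency $\omega_a\ge\Delta_*$ for which $t(E)=0$ and $|r(E)|=1$.

The window does not depend on $N$, $n$ or $\gamma$. It is the whole band when $\Delta_*\ge2\xi$, that is, when

$$g\le\frac{\omega_c(\omega_c-4\xi)}{4\sqrt{\xi\,\omega_-}} .\tag{7}$$

**Theorem 3.** Let $g\le2\omega_-/15$ and $\xi\le\omega_c/10$. For every $\omega_a\ge0.8\,\omega_-$, the scattering is elastic throughout the band and $t$ has at most one zero in it. Every $E$ in the band, without exception, is this zero for some such $\omega_a$.

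## III. SCATTERING BY THE EMPTY SUPER CAVITY

Without the atom, the scattering state is $e^{-ikj}+r_0e^{ikj}$ for $j\le0$ and $t_0e^{-ikj}$ for $j>N$. The sequence $p_l$ obeys $p_{l+1}+p_{l-1}=2p_l\cos k$. Its ratio $p_0/p_1=\gamma^2e^{-ik}$ is the outgoing boundary condition at a weak bond. Inside the SC the wave is therefore $Cp_{N+1-j}$.

Matching at the two weak bonds gives $t_0=C\gamma e^{ikN}\sin k$ and $Cd=2i\gamma e^{-ik}\sin k$. Using outgoing waves on both sides of site $n$ gives

$$G(E+i0)^{-1}=\xi\left(2\cos k-\frac{p_{n-1}}{p_n}-\frac{p_{n'-1}}{p_{n'}}\right).$$

The Wronskian $p_{n+1}p_{n'}-p_np_{n'-1}$ is independent of $n$, and at $n=N$ it equals $d\sin k$. Hence

$$t_0=\frac{2i\gamma^2\sin^2k\;e^{i(N-1)k}}{d},\qquad G(E+i0)=\frac{p_np_{n'}}{\xi d\sin k}.\tag{8}$$

Current conservation gives $d\ne0$. Also $p_l\neq0$, since $\sin lk$ and $\sin(l-1)k$ cannot both vanish. Thus $t_0\ne0$, and the local density of states $-\operatorname{Im}G/\pi$ is positive inside the band.

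## IV. SCATTERING WITH THE ATOM IN THE SUPER CAVITY

### A. The atom as a local potential

We first recover the relation of Refs. [8,9] for wave packets. Put $a^\dagger(f)=\sum_if_ia_i^\dagger$, with adjoint $a(f)$, and let $e_n$ be the unit vector at site $n$. Then

$$[H,a^\dagger(f)]=a^\dagger(hf)+gf_n\sigma .\tag{9}$$

Let $f$ be a superposition of scattering states of $h$, with a smooth amplitude supported inside the band. Put $f(\tau)=e^{-ih\tau}f$. Its component $f_n(\tau)$ decays faster than any power of $\tau$. By Eq. (9), the derivative of $e^{iL\tau}a^\dagger(f(\tau))\Omega$ is $igf_n(\tau)e^{iL\tau}\sigma\Omega$. The incoming and outgoing states

$$W_\pm f=\lim_{\tau\to\pm\infty}e^{iL\tau}a^\dagger(f(\tau))\Omega$$

therefore exist. The ground state has finite mean photon number and $f(\tau)$ tends weakly to zero, so $a(f(\tau))\Omega\to0$. It follows that $W_\pm$ are isometries and that

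$$W_-f=a^\dagger(f)\Omega-ig\int_{-\infty}^0f_n(\tau)e^{iL\tau}\sigma\Omega\,d\tau,\qquad a(f)\Omega=-ig\int_{-\infty}^0\overline{f_n(\tau)}\,e^{iL\tau}\sigma\Omega\,d\tau .$$

Together these give $\langle\sigma\Omega,W_-f\rangle=g\int_0^\infty R(\tau)f_n(-\tau)\,d\tau$, where $R(\tau)=-2\langle\sigma\Omega,\sin(L\tau)\sigma\Omega\rangle$. The transform of $R$ is the susceptibility

$$\chi(z)=\int_0^\infty e^{iz\tau}R(\tau)\,d\tau=\Big\langle\sigma\Omega,\frac{2L}{z^2-L^2}\,\sigma\Omega\Big\rangle .\tag{10}$$

Now use $e^{-iL\tau}W_-f=W_-f(\tau)$ and the integral for $(W_+-W_-)f'$. We obtain

$$\langle W_+f',W_-f\rangle=\langle f',f\rangle-ig^2\int d\tau\,\overline{f'_n(\tau)}\int_0^\infty d\tau'\,R(\tau')f_n(\tau-\tau').\tag{11}$$

Relative to the empty SC, the elastic $T$ matrix is thus $g^2\chi(E+i0)$ at site $n$. We show below that this boundary value is locally bounded.

A potential $V$ at site $n$ has the $T$ matrix $V/(1-VG)$. So $r$ and $t$ are exactly the amplitudes of the potential

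$$V=g^2/F,\qquad F=\chi^{-1}+g^2G .\tag{12}$$

In particular $t=t_0/(1-VG)$, which by Eq. (8) is Eq. (4).

### B. Separating the photon from the dressed atom

To find the structure of $F$, we apply a projection of Mori type [11] to the operator $K=L^2$ on the odd sector. Define

$$\phi(f)=\sum_if_i(a_i^\dagger+a_i),\qquad \pi(f)=\sum_if_i(a_i^\dagger-a_i).$$

Their commutators with $H$, and that of $\sigma$, are

$$[H,\phi(f)]=\pi(hf),\qquad[H,\pi(f)]=\phi(hf)+2gf_n\sigma,\qquad[H,\sigma]=\omega_a(\sigma_+-\sigma_-).\tag{13}$$

The interaction is bounded relative to $\mathcal N^{1/2}$, so $H^j$ has the same domain as $\mathcal N^j$. The vectors $\phi(f)\Omega$ and $\sigma\Omega$ lie in all these domains. Set

$$Jf=L^{1/2}\phi(h^{-1/2}f)\Omega,\qquad u=\sqrt2\,L^{1/2}\sigma\Omega .$$

For real $f$, Eq. (13) gives

$$\langle\phi(f)\Omega,L\phi(f)\Omega\rangle=\tfrac12\langle\Omega,[\phi(f),\pi(hf)]\Omega\rangle=\langle f,hf\rangle .$$

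Since $H$ and $\Omega$ are real, $J$ is an isometry. The operator $\sigma\pi(hf)$ is real and antisymmetric, so its expectation in $\Omega$ vanishes, and hence $u\perp\operatorname{Ran}J$. Also $\|u\|^2=2\omega_a(1-2\langle P_e\rangle)\le2\omega_a$.

Applying Eq. (13) twice gives $KJf=Jh^2f+\sqrt2g\langle\zeta,f\rangle u$, where $\zeta=h^{1/2}e_n$. Identifying $\operatorname{Ran}J$ with the one-photon space, we have

$$K=\begin{pmatrix}h^2&\sqrt2g\,|\zeta\rangle\langle u|\\ \sqrt2g\,|u\rangle\langle\zeta|&A\end{pmatrix}.\tag{14}$$

Here $A$ is the compression of $K$ to $(\operatorname{Ran}J)^\perp$. It is self-adjoint, because the other blocks are bounded, and $A\ge\Delta^2$. All multi-photon processes are contained in $A$, and the photon couples to them through the single vector $u$.

Let $\rho$ be the spectral measure of $A$ in $u$, and define

$$\Pi(s)=\int\frac{d\rho(s')}{s'-s},\qquad Y(s)=\frac1{\Pi(s)},\qquad D(s)=\Big[\frac{2h}{h^2-s}\Big]_{nn}.\tag{15}$$

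By Eq. (10), $-\chi(z)=\langle u,(K-z^2)^{-1}u\rangle$. Eliminating the photon block in Eq. (14) gives

$$-1/\chi(z)=Y(z^2)-g^2D(z^2).\tag{16}$$

For $\operatorname{Im}z^2>0$ we have $\operatorname{Im}Y<0<\operatorname{Im}D$. Hence $|\chi|\le(g^2\operatorname{Im}D)^{-1}$, which is the bound used above. Since $D(z^2)=B(z)-G(z)$, Eqs. (12) and (16) give the first part of Eq. (5).

Let $A_1$ be the compression of $A$ to the complement of $u$. Eliminating this complement gives the second part of Eq. (5), with $y_1=\|u\|^{-2}$ and $\rho_1$ supported in the spectrum of $A_1$.

### C. The elastic window

We need the following three lemmas.

**Lemma 1.** On even states orthogonal to $\Omega$, $L\ge2\Delta$. If $\Delta<\omega_-$, then $\Delta$ is an isolated eigenvalue of $L$ whose eigenspace is not orthogonal to $\sigma\Omega$.

**Lemma 2.** The spectrum of $A$ below $(\omega_-+2\Delta)^2$ is discrete.

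**Lemma 3.** (i) As $\omega_a\to\infty$ at fixed $g$, we have $A\ge9\omega_-^2-o(1)$ and $\Pi(0)\to0$, uniformly in $\gamma$.

(ii) Put $\kappa=\min\{\omega_a,\omega_-\}$. If $g\le\kappa/6$, then $A_1\ge(2.05\,\kappa)^2$.

By Lemma 2, $F$ is real and meromorphic for $E<\omega_-+2\Delta$. The potential $V$ is then real, so $|r|^2+|t|^2=1$, also at poles of $V$ by continuity. The amplitude $t=t_0F/(F-g^2G)$ vanishes exactly where $F$ does.

It remains to show that these zeros are simple. At a regular real point $s>0$, Eq. (5) gives

$$-Y'(s)-\frac{Y(0)-Y(s)}s=\int\frac{s\,d\rho_1(s')}{s'(s'-s)^2}\ge0 .$$

Since $\chi(0)<0$, Eq. (16) gives $Y(0)>2g^2[h^{-1}]_{nn}$. At a zero of $F$, we have $Y(E^2)=g^2B(E)\le g^2[h^{-1}]_{nn}$. Using $(E+h)^2\ge4Eh$, we find there

$$F'(E)=-2EY'(E^2)-g^2[(E+h)^{-2}]_{nn}\ge\frac{7g^2}{4E}[h^{-1}]_{nn}\ge\frac{7g^2}{4\omega_+^2}.\tag{17}$$

This completes the proof of Theorem 1.

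## V. ORIGIN AND SHAPE OF THE TRANSMISSION VALLEY

### A. Arbitrary coupling

Fix $E$ in the window of Theorem 2, so that $E<3\omega_-$. Define

$$I(\omega_a)=g^2B(E)\,\Pi(E^2)\tag{18}$$

if the support of $\rho$ lies strictly above $E^2$, and $I=\infty$ otherwise. If $I=1$, then $F(E)=0$. We lower $\omega_a$ from infinity and show that $I$ reaches 1.

**Step 1: $I<\infty$ implies $\Delta\ge\Delta_*$.** We may assume $\Delta<\omega_-$. When $I<\infty$, the function $Y$ is positive on $[0,E^2]$. It is also concave there, since $\Pi\Pi''\ge2\Pi'^2$ by the Cauchy–Schwarz inequality.

By Lemma 1, $\sigma\Omega$ has a spectral weight $w_1>0$ at the energy $\Delta$. Since $\sigma^2=1$, this weight is at most 1. Thus $-\chi$ has the pole term $2\Delta w_1/(\Delta^2-s)$, and Eq. (16) gives

$$Y(\Delta^2)=g^2D(\Delta^2),\qquad Y'(\Delta^2)\le g^2D'(\Delta^2)-\frac1{2\Delta}.$$

A concave function lies below its tangent, so

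$$0<Y(E^2)\le g^2D(\Delta^2)+(E^2-\Delta^2)\Big[g^2D'(\Delta^2)-\frac1{2\Delta}\Big].$$

Because $h\ge\omega_-$ and $E>\omega_-$, it follows that

$$\frac1{2\Delta}<g^2\Big[\frac{D(\Delta^2)}{E^2-\Delta^2}+D'(\Delta^2)\Big]\le\frac{4g^2\omega_-}{(\omega_-^2-\Delta^2)^2}.\tag{19}$$

Comparison with Eq. (6) gives $\Delta>\Delta_*$.

**Step 2: the candidate frequency.** By Lemma 3(i), $I\to0$ as $\omega_a\to\infty$. On the other hand, $\Delta\le\langle\sigma\Omega,L\sigma\Omega\rangle\le\omega_a$, so Step 1 gives $I=\infty$ for $\omega_a<\Delta_*$. Therefore

$$\omega_*=\inf\{\omega>0:\ I(\omega_a)<1\text{ for all }\omega_a>\omega\}$$

is finite and at least $\Delta_*$.

The gap $\Delta$ is continuous in $\omega_a$, so $\Delta(\omega_*)\ge\Delta_*$. Hence $E<\omega_-+2\Delta$ for all $\omega_a$ near $\omega_*$. The inelastic channels are closed there, and Lemma 2 applies.

**Step 3: dependence on $\omega_a$.** The isolated ground state and its energy are analytic in $\omega_a$. So is the bounded operator $L^{-1/2}$ on the odd sector, and hence, by Eq. (13), so are $J$ and $u$.

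Extend $A$ to the whole odd sector by a large constant on $\operatorname{Ran}J$. By Eq. (14), the result differs from $K$ by a bounded analytic operator, and its domain is fixed. It is therefore a self-adjoint holomorphic family of type (A). Locally in $\omega_a$, its discrete eigenvalues $s_l(\omega_a)$ and orthonormal eigenvectors $v_l(\omega_a)$ can be chosen analytic [12, Sec. VII.3]. The weights $m_l=|\langle v_l,u\rangle|^2$ are then real analytic.

Restrict $E$ to a closed subinterval of the window. The convergence in Step 2 is uniform on it, so all the $\omega_*$ lie in a compact set on which $\Delta\ge\Delta_*$. Cover this set by the interiors of finitely many closed intervals. Choose them so that, on a neighbourhood of each, finitely many analytic branches $s_l$ account for the spectrum of $A$ up to and slightly beyond the largest $E^2$.

On such an interval, a weight $m_l$ either vanishes identically or has finitely many zeros. Call $E$ *exceptional* if $E^2$ is the value of $s_l$ at one of these isolated zeros. There are finitely many exceptional $E$ in the subinterval.

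**Step 4: $I(\omega_*)=1$.** Let $E$ be nonexceptional, and consider a branch with $s_l(\omega_*)\le E^2$. There are three cases.

- Suppose $s_l(\omega_*)<E^2$. Since $I<1$ just above $\omega_*$, the weight $m_l$ vanishes on an interval, and so it vanishes identically.
- Suppose $s_l(\omega_*)=E^2$ and $m_l(\omega_*)>0$. Just above $\omega_*$, either $I=\infty$, or $I\ge g^2B(E)\,m_l/(s_l-E^2)$, which diverges as $\omega_a\to\omega_*$. Both contradict $I<1$.
- Suppose $s_l(\omega_*)=E^2$ and $m_l(\omega_*)=0$. Since $E$ is not exceptional, $m_l$ vanishes identically.

None of these branches contributes to $\rho$. Thus $I$ is finite and continuous near $\omega_*$, and $I(\omega_*)\le1$. A strict inequality would persist below $\omega_*$, contrary to the definition of $\omega_*$.

Hence $F(E)=0$ at $\omega_a=\omega_*$. Theorem 1 then gives $t(E)=0$ and $|r(E)|=1$, which proves Theorem 2.

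### B. Uniqueness for $g\le2\omega_-/15$

Under the hypotheses of Theorem 3, $\kappa\ge0.8\,\omega_-$, so $g\le\kappa/6$. Also $\omega_+\le1.5\,\omega_-<2\kappa$. By Lemma 3(ii), $\rho_1$ is supported above $4\kappa^2$. The function $F$ is therefore real and has no poles in the band, and the scattering is elastic. Equation (17) shows that $F$ increases through each of its zeros, so it has at most one.

Next, $(1-0.8^2)^2>8\,(2/15)^2\times0.8$, so Eq. (6) gives $\Delta_*>0.8\,\omega_-$. The window of Theorem 2 is thus the whole band, and $\omega_*>0.8\,\omega_-$.

The third case of Step 4 would require an eigenvector of $A$ that is orthogonal to $u$ and has eigenvalue $E^2<4\kappa^2$. Lemma 3(ii) excludes this. The argument therefore works for every $E$, and Theorem 3 follows.

### C. The atom at a node

We keep the hypotheses of Theorem 3. Let $\theta=m\pi/(N+1)$, with $1\le m\le N$, label an SC mode that has a node at the atom, $\sin n\theta=0$. Resolve its transmission peak by writing

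$$k=\theta+\gamma^2x\sin\theta .$$

Fix any real $x_0$. For small $\gamma$, Theorem 3 lets us place the zero of $t$ at the frequency $E_*$ corresponding to $x=x_0$. Put $Z=1/F'(E_*)$.

We first check that $F$ is uniformly linear on the scale of the peak. The required $\omega_a$ is bounded uniformly in $\gamma$, by Lemma 3(i). Jensen's inequality gives $-\chi(0)\ge2/\omega_a$, so $Y(0)\le\omega_a/2+2g^2/\omega_-$ by Eq. (16). Concavity and $Y(E_*^2)>0$ give $|Y'(0)|\le Y(0)/E_*^2$.

The measure $\rho_1$ lies above $2.56\,\omega_-^2$, while $E^2\le2.25\,\omega_-^2$. Equation (5) therefore bounds $F'$ and $F''$ on the band, uniformly in $\gamma$. With Eq. (17), $Z$ stays between two positive constants. For bounded $x$,

$$F=-2\xi\gamma^2Z^{-1}\sin^2\theta\,(x-x_0)\,[1+O(\gamma^2)].$$

Put $\ell=nx+e^{-i\theta}$ and $\ell'=n'x+e^{-i\theta}$. Up to $O(\gamma^4)$, Eq. (3) gives

$$p_n=\gamma^2\ell\sin\theta\cos n\theta,\qquad p_{n'}=\gamma^2\ell'\sin\theta\cos n'\theta,\qquad d=\gamma^2(\ell+\ell')\sin\theta\cos n\theta\cos n'\theta .$$

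Substitution in Eq. (4) yields

$$|t|^2=\frac{4\sin^2\theta\,(x-x_0)^2}{\big|(x-x_0)(\ell+\ell')+\beta\,\ell\ell'\big|^2}+O(\gamma^2),\qquad\beta=\frac{Zg^2}{2\xi^2\sin^2\theta}.\tag{20}$$

The error is uniform for bounded $x$, because the denominator never vanishes. Indeed, the expression inside the modulus, divided by $\ell\ell'$, has imaginary part $(x-x_0)\sin\theta\,(|\ell|^{-2}+|\ell'|^{-2})$, and it equals $\beta$ at $x=x_0$.

For $\beta=0$, Eq. (20) is the Lorentzian of the empty SC. For $Z=1$, it is the RWA spectrum. Thus the counter-rotating terms, to all orders, only displace the valley and rescale $g^2$ by $Z$. The valley still reaches zero exactly.

## VI. REMARKS AND CONCLUSION

Reference [2] proposes a circuit realization with $\omega_c/2\pi\approx3$ GHz, $\xi/2\pi=5$–$100$ MHz and $g\approx0.12\,\omega_c$. Theorem 3 covers this whole range. By Eq. (7), the window of Theorem 2 remains the entire band up to $g=1.2\,\omega_c$ for $\xi/2\pi=100$ MHz, and up to $g=6\,\omega_c$ for $\xi/2\pi=5$ MHz.

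The window is a sufficient condition, and we do not claim it is optimal. As $g\to0$, the bound $\omega_-+2\Delta_*$ tends to the three-photon threshold $3\omega_-$. At large $g$, the width of the window behaves as $\omega_-^3/4g^2$. Outside the range of Theorem 3 we have not excluded the discrete exceptions. Neither $F$ nor the required atomic frequency is obtained in closed form. All results concern the lossless two-level model (1).

In summary, the transmission formula of the SC extends to every coupling through one real function below the inelastic threshold. The gap inequality (19) keeps that threshold above the photon frequency until the transmission zero arrives. Perfect reflection is therefore a property of the full atom–photon interaction.

## APPENDIX A: LOCATION OF THE CONTINUUM

We use the pull-through compactness method familiar from ground-state problems [13]. Let $\psi_j$ be unit vectors that tend weakly to zero and lie in spectral subspaces of $L$ shrinking to a point $\lambda$. We claim:

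(a) $\lambda\ge\omega_-$.

(b) If the $\psi_j$ are odd and $\sum_i|\langle\Omega,a_i\psi_j\rangle|^2\to0$, then $\lambda\ge\omega_-+2\Delta$.

Regard $a\psi=(a_i\psi)_i$ as a vector in $\ell^2(\mathbb Z)\otimes\mathcal H$, where $\mathcal H$ is the full state space. Its squared norm is $\langle\psi,\mathcal N\psi\rangle\le C\langle\psi,(L+1)\psi\rangle$. The adjoint of Eq. (9) gives

$$(h+L-\lambda)\,a\psi_j=-g\,e_n\otimes\sigma\psi_j+a(L-\lambda)\psi_j ,$$

and the last term tends to zero.

In case (a), put $\delta=0$. In case (b), put $\delta=2\Delta$ and remove the component of $a\psi_j$ along $\Omega$, which tends to zero. On the remaining space $L\ge\delta$, by Lemma 1 in case (b).

If $\lambda<\omega_-+\delta$, we can invert $h+L-\lambda$ on that space. This gives

$$\limsup_j\sum_{|i|>M}\|a_i\psi_j\|^2\le g^2\sup_{x\ge\delta}\sum_{|i|>M}\big|[(h+x-\lambda)^{-1}]_{in}\big|^2 .$$

The vectors $(h+x-\lambda)^{-1}e_n$ form a precompact set, so the right side tends to zero as $M\to\infty$. The mean photon number of $\psi_j$ is also bounded. For large $j$, therefore, $\psi_j$ lies within distance $1/2$ of a fixed finite-dimensional space, that of boundedly many photons on finitely many sites. This contradicts weak convergence to zero, and the claims follow.

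**The ground state.** Claim (a), which does not use Lemma 1, shows that the spectrum of $L$ below $\omega_-$ is discrete. With $\sigma$ diagonal and the field in its Schrödinger representation, $e^{-\tau H}$ is positivity improving. The Perron–Frobenius theorem [14, Sec. XIII.12] then makes $\Omega$ nondegenerate and real, with $\langle0|\Omega\rangle>0$. In particular $\Omega$ is even.

**Proof of Lemma 2.** Let $\lambda^2$, with $\lambda>0$, be in the essential spectrum of $A$. Take a Weyl sequence $v_j$ tending weakly to zero. The coupling in Eq. (14) has finite rank, so $(K-\lambda^2)v_j\to0$.

Projecting onto slowly shrinking spectral intervals of $L$ and normalizing gives vectors $\psi_j$ as above, with $\|\psi_j-v_j\|\to0$. Hence $J^*\psi_j\to0$. Since $L$ tends to $\lambda$ on $\psi_j$, the overlaps of $\psi_j$ with $\phi(f)\Omega$ and with $L\phi(f)\Omega=\pi(hf)\Omega$ tend to zero, uniformly for $\|f\|\le1$. Since $2a^\dagger(f)=\phi(f)+\pi(f)$, the hypothesis of (b) holds, and $\lambda\ge\omega_-+2\Delta$. ∎

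## APPENDIX B: THE ODD AND EVEN GAPS

We adapt the arguments of Simon [15] and of Feldman and Spencer [16] for scalar field theory. They are applied to the Ising representation of the spin-boson model [17].

Apply the Trotter formula to $\langle0|e^{-\tau H}|0\rangle$ in the basis $\sigma=s=\pm1$. The matrix elements of $e^{-\epsilon\omega_aP_e}$ are $(1+ss'e^{-\epsilon\omega_a})/2$, which is a ferromagnetic bond. Averaging over the field gives

$$\exp\Big\{\frac{g^2}2\iint s(\tau)s(\tau')\,[e^{-|\tau-\tau'|h}]_{nn}\,d\tau\,d\tau'\Big\},$$

whose kernel is positive. Since $\langle0|\Omega\rangle>0$, imaginary-time correlations of $\sigma$ in $\Omega$ are limits of correlations of finite zero-field Ising ferromagnets.

For such a ferromagnet, write $s_X=\prod_{x\in X}s_x$. We use three standard inequalities [18].

- **Griffiths:** $\langle s_X\rangle\ge0$ and $\langle s_Xs_{X'}\rangle\ge\langle s_X\rangle\langle s_{X'}\rangle$.
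- **FKG:** increasing functions have nonnegative covariance.
- **Lebowitz:** for an independent copy $\tilde s$, $\langle(s+\tilde s)_X(s-\tilde s)_{X'}\rangle\le\langle(s+\tilde s)_X\rangle\langle(s-\tilde s)_{X'}\rangle$.

The functions $\sum_{x\in X}s_x\pm s_X$ are increasing. Apply FKG to $X$ and $X'$ with the two opposite choices of sign, and add the results. For sets of odd size this gives

$$0\le\langle s_Xs_{X'}\rangle\le\sum_{x\in X,\,x'\in X'}\langle s_xs_{x'}\rangle .\tag{B1}$$

For nonempty sets of even size, expand the Lebowitz inequality over subsets $U\subset X$ and $U'\subset X'$. The differences indexed by even subsets are nonnegative by Griffiths. Keeping only $(U,U')=(X,X')$ and $(\emptyset,\emptyset)$ gives

$$\langle s_Xs_{X'}\rangle-\langle s_X\rangle\langle s_{X'}\rangle\le\frac12\sum_{|U|,|U'|\ \rm odd}\langle s_Us_{U'}\rangle\langle s_{X\setminus U}s_{X'\setminus U'}\rangle .\tag{B2}$$

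Let $\mu$ be the bottom of the spectral measure of $L$ in $\sigma\Omega$. Then the two-point function at separation $\tau$ is at most $e^{-\mu\tau}$. Consider the vectors

$$\Psi=e^{-\tau_1L}\sigma\cdots e^{-\tau_pL}\sigma\,\Omega,\qquad\tau_i>0 .$$

For odd $p$, Eq. (B1) gives $\langle\Psi,e^{-\tau L}\Psi\rangle\le Ce^{-\mu\tau}$. For even $p$, Eqs. (B1) and (B2) give

$$\langle\Psi,e^{-\tau L}\Psi\rangle-|\langle\Omega,\Psi\rangle|^2\le Ce^{-2\mu\tau}.$$

Let $\mathcal C$ be the closed span of $\Omega$ and these vectors. By the spectral theorem, $L\ge\mu$ on the odd part of $\mathcal C$, and $L\ge2\mu$ on the even part orthogonal to $\Omega$.

We now identify $\mathcal C$. Its projector commutes with $\sigma$ and $H$, and hence with $H-\sigma H\sigma=\omega_a(2P_e-1)$. So it commutes with all atomic operators. It then commutes with $H_f\pm g\phi(e_n)$, where $H_f$ is the free field energy, and so with $H_f$ and $\phi(e_n)$ separately.

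Let $\mathfrak h_1$ be the cyclic subspace of $h$ generated by $e_n$. Because $h>0$, the real span of the vectors $e^{ih\tau}e_n$ is dense in $\mathfrak h_1$. The projector therefore commutes with all Weyl operators over $\mathfrak h_1$. By their irreducibility, $\mathcal C$ is the full space of the atom and the photons in $\mathfrak h_1$.

Photons orthogonal to $\mathfrak h_1$ are free. Each changes the parity and adds an energy of at least $\omega_-$. Thus $\Delta=\min\{\mu,\omega_-\}$, and the even gap is at least

$$\min\{2\mu,\ \mu+\omega_-,\ 2\omega_-\}=2\Delta .$$

If $\Delta<\omega_-$, then $\mu=\Delta$ lies in the discrete spectrum, so it carries positive weight in $\sigma\Omega$. This proves Lemma 1. ∎

## APPENDIX C: VARIATIONAL BOUNDS

For an odd vector $v$ in the domain of $K$, put $w=L^{-1/2}v$. Jensen's inequality gives

$$\frac{\langle v,Kv\rangle}{\|v\|^2}=\frac{\langle w,L^3w\rangle}{\langle w,Lw\rangle}\ge\Big(\frac{\langle w,Lw\rangle}{\|w\|^2}\Big)^2.\tag{C1}$$

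By Eq. (13), $v\perp\operatorname{Ran}J$ means $w\perp\pi(f)\Omega$ for all $f$. Likewise, $v\perp u$ means $w\perp(\sigma_+-\sigma_-)\Omega$. Below we normalize $\|w\|=1$. We also use $L\ge H$, which follows from $E_0\le\langle0|H|0\rangle=0$.

**Proof of Lemma 3(i).** The interaction changes the atomic level, so its expectation in $\psi$ is at most $4g\|P_e\psi\|\,\|(\mathcal N+1)^{1/2}\psi\|$ in modulus. With $\epsilon=8g^2/\omega_a$, this gives

$$L\ge H\ge Q:=(\omega_--\epsilon)\mathcal N+\tfrac12\omega_aP_e-\epsilon .$$

Taking the expectation in $\Omega$ gives $\langle\mathcal N+P_e\rangle=O(\epsilon)$. Hence $\Omega\to|0\rangle$, and $\pi(f)\Omega$ differs from $a^\dagger(f)|0\rangle$ by $O(\sqrt\epsilon)\|f\|$.

A vector $w$ orthogonal to all $\pi(f)\Omega$ therefore has weight $O(\epsilon)$ on the states $a^\dagger(f)|0\rangle$. For large $\omega_a$, $Q\ge\omega_--2\epsilon$ on these states, and $Q\ge3\omega_--4\epsilon$ on the rest of the odd sector. Equation (C1) gives $A\ge9\omega_-^2-O(\epsilon)$.

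Finally, Eq. (16) gives

$$\Pi(0)\le-\chi(0)=2\langle\sigma\Omega,L^{-1}\sigma\Omega\rangle\le2\langle\sigma\Omega,Q^{-1}\sigma\Omega\rangle .$$

The right side tends to zero, because $\sigma\Omega\to\sigma_+|0\rangle$, on which $Q=\omega_a/2-\epsilon$. None of these estimates involves $\gamma$. ∎

**Proof of Lemma 3(ii).** Put $\mathcal M=\mathcal N+P_e$. Completing the square gives $g\sigma(a_n+a_n^\dagger)\ge-\frac\kappa5a_n^\dagger a_n-5g^2/\kappa$. For $g\le\kappa/6$, therefore,

$$L\ge\kappa\big(\tfrac45\mathcal M-\tfrac5{36}\big).\tag{C2}$$

Write $\Omega=c_0|0\rangle+\Omega'$, where $\mathcal M\ge2$ on $\Omega'$. Put $y=\|\mathcal M^{1/2}\Omega'\|$, so that $\|\Omega'\|\le y/\sqrt2$. The equation $\langle\Omega',L\Omega\rangle=0$ and Eq. (C2) give

$$\kappa\big(\tfrac45-\tfrac5{72}\big)y^2\le\langle\Omega',L\Omega'\rangle\le c_0g\,y/\sqrt2 .$$

Hence $y\le0.1614\,c_0$.

Let $c^\dagger=a^\dagger(f)+\alpha\sigma_+$, with $f$ and $\alpha$ real and $\|f\|^2+\alpha^2=1$. Then $c^\dagger c\le\mathcal M$ and $cc^\dagger\le\mathcal M+1$. It follows that

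$$\|(c^\dagger-c)\Omega-c_0c^\dagger|0\rangle\|\le\big(1+\sqrt{3/2}\big)y\le0.36\,c_0 .$$

Now take $v$ orthogonal to $\operatorname{Ran}J$ and to $u$. Since all operators are real, we may take $v$ real. Then $w$ is orthogonal to every $(c^\dagger-c)\Omega$, so its weight in the sector $\mathcal M=1$ is at most $0.36^2<0.13$.

Because $w$ is odd, $\langle w,\mathcal Mw\rangle\ge3-2\times0.13=2.74$. Equation (C2) gives $\langle w,Lw\rangle\ge2.05\,\kappa$, and Eq. (C1) completes the proof. ∎
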